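\documentclass[reqno]{article}
\usepackage{a4,amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ex}{\mathrm{Ex}}

\title{The maximum degree of random graphs\\ from addable minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gim\'enez, Mitsche and Noy conjectured that the maximum degree $\Delta_n$ of a random $n$-vertex graph is $O(\log n)$ in every minor-closed class whose excluded minors are 2-connected. We disprove this: $\Delta_n$ can be linear in $n$, and neither $\Delta_n$ nor the number of edges need be concentrated. On the other hand, we find the asymptotic value of $\Delta_n$ whenever one of the excluded minors is planar. It is $c\log n$ if the class contains all fans, and otherwise an integer multiple of $\log n$ divided by an iterated logarithm.
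\end{abstract}

\section{Introduction}

We work with finite simple graphs with labelled vertices. Let $\Ex(H_1,\dots,H_m)$, $m\ge1$, be the class of graphs having none of the $H_i$ as a minor. Such a class is \emph{addable} if every $H_i$ is 2-connected. Forests, series-parallel graphs, planar graphs and graphs of treewidth at most $t$ are examples. A \emph{block} is a 2-connected graph or a single edge. By the graph minor theorem, the addable classes are the proper minor-closed classes that contain $K_2$ and that contain a graph whenever they contain its blocks. Throughout, $\Delta_n$ is the maximum degree of a uniformly random graph with $n$ vertices from the class under discussion.

McDiarmid and Reed \cite{MR} proved that $\Delta_n=\Theta(\log n)$ with high probability for planar graphs. Drmota, Gim\'enez and Noy \cite{DGN} obtained $\Delta_n\sim c\log n$ for outerplanar and series-parallel graphs, and with Panagiotou and Steger \cite{DGNPS} for planar graphs. Gim\'enez, Mitsche and Noy \cite{GMN} took up the general problem. They asked which orders of magnitude are possible, and conjectured that $\Delta_n=O(\log n)$ with high probability in every addable class.

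Our first result is that the conjecture fails by the widest possible margin. A graph is \emph{apex} if the deletion of some vertex makes it planar.

\begin{theo}\label{Th1}
In the addable class $\A$ of graphs all of whose blocks are apex,
\[
\frac{\Delta_n}{n}\to\kappa\qquad\mbox{in probability},
\]
where $0.45<\kappa<0.5$. The second largest degree is of order $n^{2/3}$ in probability. There is $c>0$ such that, for each fixed $d\ge1$, with high probability at least $c\,d^{-3/2}n$ vertices have degree at least $d$.
\end{theo}

In particular the degree distribution has no exponential tail, which is the hypothesis underlying \cite{DGN}. A variation of the construction shows that even the law of large numbers can fail. By contrast, the number of edges is asymptotically normal with linear variance for planar graphs and many related classes \cite{GN,GNR}.

\begin{theo}\label{Th2}
There is an addable class $\A^*$ in which $\Delta_n/n$ converges in law to the uniform distribution on two distinct positive numbers. Moreover, there is $\varepsilon>0$ such that the number $e_n$ of edges of the random graph satisfies
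\[
\sup_{a}\ \P\{|e_n-a|\le\varepsilon n\}\le \tfrac12+o(1).
\]
\end{theo}

Both classes contain all planar graphs. This is unavoidable, since in every other addable class we determine $\Delta_n$ asymptotically. The statement needs some notation.

Let $B(x)=\sum b_nx^n/n!$ count the blocks of an addable class $\G$. The class is \emph{subcritical} if $yB''(y)=1$ for some $y>0$ smaller than the radius of convergence of $B$. Write $K_1+T$ for the graph $T$ with a new vertex joined to all others; it is a \emph{fan} if $T$ is a path. A $(1,r,m)$-tree is any rooted tree with $r$ vertices, and a $(k+1,r,m)$-tree is obtained by joining a new root to the roots of $m$ disjoint $(k,r,m)$-trees. The pair $(k,r)$ is \emph{attained} if, for every $m$, we have $K_1+T\in\G$ for some $(k,r,m)$-tree $T$. When $\G$ excludes a fan there is a lexicographically largest attained pair (Section~\ref{secFan}), which we call the \emph{type} of $\G$. Finally, $\log_k$ and $\exp_k$ denote $k$-fold iterates.

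\begin{theo}\label{Th3}
Let $\G$ be an addable class that excludes a planar graph or is subcritical. Then $\Delta_n/\varphi(n)\to1$ in probability and $\E\Delta_n\sim\varphi(n)$, where
\[
\varphi(n)=
\begin{cases}
c\log n\ \mbox{ for some } c>0,& \mbox{if $\G$ contains all fans},\\[3pt]
r\log n/\log_{k+1}n,& \mbox{if $\G$ excludes a fan and has type $(k,r)$}.
\end{cases}
\]
\end{theo}

For instance,
\begin{align*}
\varphi(n)&=c_t\log n &&\mbox{for graphs of treewidth at most $t$, $t\ge2$},\\
\varphi(n)&=\log n/\log_{\lceil \ell/2\rceil}n &&\mbox{for $\Ex(C_\ell)$, $\ell\ge5$}.
\end{align*}
It is shown in \cite{GMN} that $\Delta_n=\Omega(\log n)$ in every addable class containing all fans. As fans are planar, the second case of Theorem~\ref{Th3} therefore describes \emph{all} addable classes with $\Delta_n=o(\log n)$. For $\Ex(C_\ell)$, the order of magnitude was found in \cite{GMN} for $\ell\le7$ and conjectured in general, and the constant was found for $\ell\le5$. For subcritical classes, the degree sequence and the bound $O(\log n)$ are treated in \cite{BPS,DN}.

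The idea behind Theorem~\ref{Th1} is simple. Adding a vertex with an arbitrary neighbourhood doubles the growth constant of planar graphs, but leaves the polynomial factor $n^{-7/2}$ unchanged. That factor is what allows a giant block to form in a random planar graph \cite{GNR,PS}. Hence a random graph from $\A$ also has a giant block, and its apex is adjacent to about half of its vertices. The closest earlier construction is due to Georgakopoulos and Wagner \cite{GW}. They used blocks that become forests when boundedly many vertices are deleted, for the opposite purpose of making a class subcritical.

For Theorem~\ref{Th3} the difficulty is that no equations for the generating functions are available. We replace them by inequalities, and we use a substitute for the Master Theorem of \cite{DGN} that asks only for logarithmic asymptotics. Let $B^\bullet(x,w)$ be the exponential generating function of rooted blocks, where $x$ marks non-root vertices and $w$ the degree of the root.

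\begin{theo}\label{ThM}
Let $\G$ be a subcritical addable class with $yB''(y)=1$. Let $\delta$ have probability generating function $\exp(B^\bullet(y,w)-B'(y))$, and set $p_d=\P\{\delta\ge d\}$. Suppose that $\varphi$ is eventually increasing and unbounded, that $\varphi(n+1)\sim\varphi(n)$, and that
\[
\log p_{\lceil a\varphi(n)\rceil}\sim-a\log n\qquad\mbox{for every fixed }a>0.
\]
Then $\Delta_n/\varphi(n)\to1$ in probability and $\E\Delta_n\sim\varphi(n)$.
\end{theo}

Theorems~\ref{Th1} and~\ref{Th2} are proved in Sections~\ref{secAcomb} (combinatorics) and~\ref{secAasy} (asymptotics), and Theorem~\ref{Th3} in Sections~\ref{secScomb} and~\ref{secSasy}. Appendix~A contains the proofs of Theorem~\ref{ThM} and of a related probabilistic lemma, and Appendix~B the singularity analysis. We first collect the known facts that will be used.

\paragraph{Generating functions and random blocks.}
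The \emph{size} of a rooted block is its number of non-root vertices, and the root carries no label. Thus $B^\bullet(x,1)=B'(x)$, a series with positive radius of convergence \cite{NSTW}. Fix $y>0$ with $B'(y)<\infty$, and give mass $y^j/j!$ to every rooted block of size $j$. The blocks of size $j$ then have total mass $\mu_j=b_{j+1}y^j/j!$.

Let $\Pi=(\Pi_1,\dots,\Pi_n)$ consist of independent Poisson processes with this intensity. Let $\xi_i$ and $\delta_i$ be the sums of the sizes and of the root degrees in $\Pi_i$, and let $S_n=\xi_1+\dots+\xi_n$. Note that $\E\xi_i=yB''(y)$ and $\delta_i\le\xi_i$. Condition on $S_n=n-1$. Exactly one cyclic shift of $(\xi_1,\dots,\xi_n)$ is the depth-first outdegree sequence of a plane tree. Identify the roots of the blocks in $\Pi_i$ with the tree vertex $i$, and their other vertices, in random order, with the children of $i$. After a random labelling, the union of the blocks is a uniform connected graph of $\G$ with $n$ vertices and a uniform root. This is the probabilistic form of the equation $C'(x)=\exp B'(xC'(x))$ for connected graphs; see \cite{PSW}. Observe that no vertex is a non-root vertex of two different blocks.

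In an addable class, the number of vertices outside the largest component has bounded expectation \cite{McD}. Given its vertex set, that component is a uniform connected graph. This transfers our results from connected graphs to all graphs.

\paragraph{Planar graphs.}
Let $P(x)$ and $Q(x)$ count planar blocks and connected planar graphs. The inverse of $xQ'(x)$ is $\psi(x)=xe^{-P'(x)}$. Gim\'enez and Noy \cite{GN} showed that the radius of convergence $R_0\approx0.0382$ of $P$ satisfies
\begin{equation}\label{eqnum}
R_0<0.04,\qquad R_0P''(R_0)<0.05.
\end{equation}
They also showed that $Q$ is analytic in a $\Delta$-domain at its radius of convergence $\rho=\psi(R_0)$, where
\begin{equation}\label{eqQ}
Q(x)=Q_0+Q_2X^2+Q_4X^4+Q_5X^5+O(X^6),\qquad X=\sqrt{1-x/\rho},\quad Q_5<0.
\end{equation}

\section{Apex graphs: combinatorics}\label{secAcomb}

In this section we define $\A^*$, and count the blocks of $\A$ and $\A^*$ together with a choice of apex.

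\subsection{The two classes}

Start from a planar graph, whose vertices we call \emph{planar}, and a further vertex $z$ with arbitrary neighbours. A \emph{gadget} at a planar vertex $u$ is a copy of $K_{3,3}$ on $u$ and five new vertices, with some edges from $z$ to the new vertices. If $\{u,u',u''\}$ is the side containing $u$, we allow the following four kinds.
\begin{center}
\begin{tabular}{clc}
kind & new vertices joined to $z$ & labellings of the new vertices\\ \hline
0 & none & 10\\
1 & one vertex of the opposite side & 30\\
2 & one of $u',u''$ & 20\\
3 & both $u'$ and $u''$ & 10
\end{tabular}
\end{center}
Let $\F_0$ be the family of graphs obtained with no gadgets, that is, the apex graphs. In $\F_1$ we allow any number of gadgets of kinds 0 and 1, and in $\F_2$ any number of kinds 0, 2 and 3. A vertex that can play the role of $z$ in a given graph, for one of these families, is a \emph{witness}. We let $\A^*$ consist of the graphs all of whose blocks lie in $\F_1\cup\F_2$.

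\begin{lemma}
The classes $\A$ and $\A^*$ are addable.
\end{lemma}

\begin{proof}
Both contain $K_2$ and exclude $K_6$. Every block of a minor of $G$ arises from a block of $G$ by deleting and contracting edges. So it is enough to check that each $\F_i$ is closed under these two operations.

This is clear for an edge between planar vertices, and for the deletion of an edge at $z$. Deleting or contracting an edge of the $K_{3,3}$ of a gadget makes it planar, and we then regard its vertices as planar. Contracting an edge $zv$ removes $v$ from $G-z$. The copies of $K_{3,3}$ containing $v$ become planar, and the other gadgets are unchanged.
\end{proof}

\subsection{2-Connected graphs}

Given a graph $G$ constructed as above without gadgets of kind 0, let $G_0$ be obtained by removing the gadgets and joining $z$ to each vertex that carried one. If $G_0$ is a block, we call $G$, with $z$ and the planar vertices distinguished, a \emph{pointed graph}. The vertex $z$ is unlabelled, and the size $j$ is the number of other vertices.

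Every block in $\F_i$ comes from a pointed graph. Conversely, a gadget together with the edge $zu$ is 2-connected. Hence a pointed graph is a block, except possibly when it consists of a single gadget, in which case $j=6$. For $j>6$ the gadgets are the non-planar blocks of $G-z$, and each is attached at the only cut vertex of $G-z$ that it contains. Thus, for $j>6$, a pointed graph is the same thing as a block of $\F_i$ with a witness for $\F_i$.

\begin{lemma}\label{LeA}
Let $w_0$ mark the planar neighbours of $z$, and $w_1,w_2,w_3$ the gadgets of kinds $1,2,3$. The exponential generating function of pointed graphs is
\begin{equation}\label{eqA}
A=Q(h\,\psi(x))-Q(\psi(x)),\qquad
h=(1+w_0)\exp\left(\Bigl(\frac{w_1}4+\frac{w_2}6+\frac{w_3}{12}\Bigr)x^5\right),
\end{equation}
where the variables of forbidden kinds are set to $0$.
\end{lemma}

\begin{proof}
Let $A_0(x,s)$ count pointed graphs without gadgets, with $s$ marking the degree of $z$. Join $z$ to a non-empty set of vertices of a connected planar graph. Then $z$ lies in a unique block, and the whole graph is recovered by attaching a rooted connected planar graph to every other vertex of this block. Therefore
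\[
Q((1+s)x)-Q(x)=A_0(xQ'(x),s),
\]
that is, $A_0(x,s)=Q((1+s)\psi(x))-Q(\psi(x))$. Each edge $zu$ of $G_0$ is now replaced by a set of gadgets and an optional edge, the empty choice being forbidden. This amounts to setting $s=h-1$.
\end{proof}

Write $A(x)$ for the series in which the remaining $w_i$ equal 1. Then $h=2e^{\lambda x^5}$, with $\lambda=0$ for $\F_0$ and $\lambda=1/4$ for \emph{both} $\F_1$ and $\F_2$. This coincidence is the source of Theorem~\ref{Th2}.

Next we show that two sorts of pointed graphs are rare. The vertex splitting in the proof follows an idea of \cite{MR}.

\begin{lemma}\label{LeRare}
Suppose that $A(x)$ has radius of convergence $R\in(0,\infty)$, and let $\varepsilon>0$. The pointed graphs with either of the following properties have a generating function with radius of convergence larger than $R$:
\begin{enumerate}
\item some vertex other than $z$ has degree at least $\varepsilon j$;
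\item there are at least $\varepsilon j$ planar vertices and there is a witness $z'\ne z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_j$ be the number of pointed graphs of size $j$ with the property in question. We consider only large $j$.

1. The vertex $u$ of large degree is planar. Call the gadgets at $u$ and the edges from $u$ to planar vertices \emph{items}. There are at least $d=\lceil\varepsilon j/4\rceil$ of them. Fix a cyclic order of the items in which the edges follow a plane embedding of the planar part. Cut it into $i\ge2$ non-empty intervals, add $i$ new planar vertices adjacent to $u$, and move each interval from $u$ to its own new vertex.

The planar part remains planar. The graph remains 2-connected, because $G-u$ is connected, every new vertex has a neighbour in it, and $i\ge2$. If $u$ is marked, we can read off the intervals, and recover $G$ by contracting the edges from $u$ to planar vertices. Hence, for $0<x<R$,
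\[
\sum_j \frac{f_j}{j!}\,x^j\sum_{i\ge2}\binom{d}{i}x^i\le xA'(x)<\infty .
\]
The inner sum is at least $\frac12(1+x)^{\varepsilon j/4}$ for large $j$, and the claim follows by taking $x$ close to $R$.

2. The graph $G-z'$ contains no $K_5$. Choose any set of planar vertices. Join each of them by one edge to a new copy of $K_4$, and join all new vertices to $z$. The result is a pointed graph. If $z'$ is marked, the new vertices are recognised as the vertices other than $z$ in the copies of $K_5$ avoiding $z'$. Hence
\[
\sum_j \frac{f_j}{j!}\,x^j\left(1+x^4/6\right)^{\varepsilon j}\le xA'(x),
\]
and we conclude as before.
\end{proof}

\section{Apex graphs: asymptotics}\label{secAasy}

We treat both classes at once. Set $(\beta,\lambda)=(1,0)$ for $\A$ and $(\beta,\lambda)=(2,1/4)$ for $\A^*$, so that $\beta$ is the number of families involved. By \eqref{eqnum}, $\psi$ is increasing on $[0,R_0]$. Hence there is a unique $R\in(0,R_0)$ with $2e^{\lambda R^5}\psi(R)=\rho$. We put
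\[
(\alpha_0,\alpha_1,\alpha_2,\alpha_3)
=\frac{1}{1-RP''(R)+5\lambda R^5}\left(\frac12,\frac{R^5}{4},\frac{R^5}{6},\frac{R^5}{12}\right).
\]

\subsection{2-Connected graphs}

\begin{prop}\label{ProBlocks}
For some $c>0$ we have
\[
\mu_j:=b_{j+1}R^j/j!\sim c\,j^{-5/2},\qquad \nu:=RB''(R)<\beta/10 .
\]
A random block with $j+1$ vertices lies in each of the $\beta$ families with probability $1/\beta+o(1)$. With high probability it lies in only one of them and has a unique witness. If the family is $\F_i$, then, in probability, the witness has degree $(\theta_i+o(1))j$ and all other degrees are $o(j)$, where
\[
\theta_0=\alpha_0,\qquad\theta_1=\alpha_0+\alpha_1,\qquad \theta_2=\theta_1+\alpha_3 .
\]
\end{prop}

The analytic input is the following lemma, proved in Appendix~B.

\begin{lemma}\label{LeSing}
For each of the families, $a_j=[x^j]A(x)$ satisfies
\[
a_j\sim a\,j^{-7/2}R^{-j}\quad\mbox{with } a>0,\qquad \sum_j j^2a_jR^j<\frac1{20}.
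\]
If $w_i$ is one of the variables of the family, then the parameter $N_i$ marked by $w_i$ satisfies $N_i/j\to\alpha_i$ in probability, in a random pointed graph of size $j$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{ProBlocks}]
The degree of $z$ is $N_0+N_1+N_2+2N_3$, and $\alpha_1=\alpha_2+\alpha_3$. By Lemmas~\ref{LeSing} and~\ref{LeRare}, almost all pointed graphs have the stated degrees. They also have at least $N_0\ge\alpha_0j/2$ planar vertices, and hence a unique witness. In $\F_1$ and $\F_2$ almost all of them contain a gadget, so that their underlying block lies in only one of the two families.

There are $j+1$ ways to give a label to $z$. It follows that $b_{j+1}\le\beta(j+1)!\,a_j$ for all $j$, with asymptotic equality. This proves everything except the bound on $\nu$, which is
\[
\nu=\sum_jj\mu_j\le\beta\sum_jj(j+1)a_jR^j<\beta/10.\qedhere
\]
\end{proof}

\subsection{Connected graphs}

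We use the random blocks of the Introduction with $y=R$. Since $\nu<1$, the event $S_n=n-1$ is a large deviation, and it is realised by a single large block. The next lemma, proved in Appendix~A, is a form of this well-known principle.

\begin{lemma}\label{LeJump}
Suppose that $\mu_j\sim cj^{-5/2}$ and $\nu=\sum j\mu_j<1$. The law of $\Pi$ given $S_n=n-1$ is within total variation distance $o(1)$ of the following: take $\Pi$ unconditioned, and add to a uniformly chosen $\Pi_i$ a uniform rooted block of size $n-1-S_n$. This size is $(1-\nu+o(1))n$ in probability.
\end{lemma}

We call the added block the \emph{giant}. In the next two proofs, $\Pi$ and $\xi_i$ refer to the unconditioned process.

\begin{proof}[Proof of Theorem~\ref{Th1}]
We have $\P\{\xi_1\ge j\}=O(j^{-3/2})$ (see Appendix~A), so $\max_i\xi_i=O(n^{2/3})$ in probability. The blocks other than the giant contribute at most $2\max_i\xi_i$ to the degree of any vertex. Proposition~\ref{ProBlocks} therefore gives
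\[
\frac{\Delta_n}{n}\to\kappa=(1-\nu)\theta_0=\frac{1-\nu}{2(1-RP''(R))}.
\]
Since $RP''(R)<\nu<0.1$, we have $0.45<\kappa<0.5$.

For the second largest degree, we need a better bound than $o(j)$ inside the giant. Apply the splitting of Lemma~\ref{LeRare} with $x=R$ to the pointed graphs of size $j$ in which some vertex other than $z$ has at least $d$ items. As $A'(R)<\infty$, their proportion is $O(j^{7/2}(1+R)^{-d})$. Hence, with high probability, all degrees in the giant other than that of its witness are $O(\log n)$. The second largest degree is thus $O(n^{2/3})$ in probability.

Conversely, the largest block of $\Pi$ has size at least $\varepsilon n^{2/3}$ with probability $1-\exp(-\Theta(\varepsilon^{-3/2}))$. Given its size it is uniform, so its witness has degree proportional to its size. With high probability neither this witness nor that of the giant is the root of its block, and then they are different vertices.

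Finally, by Proposition~\ref{ProBlocks}, the rooted blocks having a non-root vertex of degree at least $d$ have total mass $\Omega(d^{-3/2})$. Their number in $\Pi$ is Poisson with mean $n$ times this mass, and different blocks supply different vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
By the same argument, $\Delta_n/n$ converges in law to the uniform distribution on $(1-\nu)\theta_1$ and $(1-\nu)\theta_2$.

On each set of five labels, fix a bijection between the 30 gadgets of kind 1 and the 30 gadgets of kinds 2 and 3. Applied to all gadgets, it gives a bijection from the pointed graphs of $\F_1$ to those of $\F_2$. This bijection preserves the vertex set, and increases the number of edges by the number $N_3$ of gadgets of kind 3 in the image. By Proposition~\ref{ProBlocks} and Lemma~\ref{LeSing}, it induces a matching of almost all blocks with $j+1$ vertices in which the edge numbers of partners differ by at least $\alpha_3j/2$.

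Almost every graph in $\A^*$ has a block with more than $3n/4$ vertices, necessarily unique. Given its vertex set and the rest of the graph, this block is uniform. Replacing it by its partner matches almost all $n$-vertex graphs of $\A^*$ into pairs whose edge numbers differ by more than $\alpha_3n/3$. With $\varepsilon=\alpha_3/6$, at most one member of each pair satisfies $|e_n-a|\le\varepsilon n$.
\end{proof}

\section{Subcritical classes: combinatorics}\label{secScomb}

From now on $\G$ is an arbitrary addable class, and $L$ denotes a positive constant whose value may change. We cut blocks along small vertex sets and turn the parts into blocks of $\G$ again. This produces inequalities between generating functions. Recall that $\G$ has bounded treewidth if it excludes a planar graph \cite{RS}.

\subsection{Cutting a block}

\begin{lemma}\label{LeComp}
Let $G\in\G$ be a block, let $W\subseteq V(G)$ with $|W|\ge2$, and let $\partial W$ be the set of vertices of $W$ having a neighbour outside $W$. Then $G[W]$ can be made into a block of $\G$ by adding edges inside $\partial W$.
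\end{lemma}

\begin{proof}
This is clear if $W=V(G)$ or if $G$ is a triangle. Otherwise take an edge $e$ with an end $u\notin W$. By a standard theorem of Tutte, $G-e$ or $G/e$ is 2-connected. In $G/e$ we regard $u$ as the vertex that disappears. Neither operation enlarges $\partial W$, and every new edge inside $W$ lies inside $\partial W$. The result follows by induction on the number of edges.
\end{proof}

Let $M(d,x)$ be the generating function of rooted blocks with root degree at least $d$. It is almost submultiplicative in $d$.

\begin{lemma}\label{LeSub}
Let $I\subset(0,\infty)$ be compact. If $d_1,d_2\ge1$ and $d=d_1+d_2$ is large enough, then for all $x\in I$
\[
M(d,x)\le M(d_1,xe^{\eta})\,M(d_2,xe^{\eta}),\qquad \eta=d^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $G$ have size $j\ge d$ and a root $v$ of degree at least $d$. Recursive use of the separator theorem \cite{AST} gives a path decomposition of $G-v$ with bags of size $O(\sqrt j)$. Let $Z$ be the first bag such that the union $W_1$ of the bags up to $Z$ contains at least $d_1$ neighbours of $v$. The union $W_2$ of the bags from $Z$ onwards then contains at least $d_2$ of them. Also $W_1\cap W_2=Z$, and no edge joins $W_1\setminus Z$ to $W_2\setminus Z$.

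By Lemma~\ref{LeComp} we can complete $G[W_i\cup\{v\}]$ to a block $G_i\in\G$ by adding edges inside $Z\cup\{v\}$. To recover $G$ from $G_1$ and $G_2$, it is enough to know which edges of $G_1$ inside $Z\cup\{v\}$ belong to $G$. Graphs in $\G$ have bounded average degree, so there are $2^{O(\sqrt j)}$ possibilities.

Put $j_i=|W_i|$ and $s=|Z|$, so that $j=j_1+j_2-s$. The sets $W_1,W_2$ can be chosen in at most $j!\,j^{2s}/(j_1!\,j_2!)$ ways. Summing over $s$, we find that $M(d,x)$ is bounded by the product $M(d_1,x)M(d_2,x)$, with the terms of sizes $j_1,j_2$ multiplied by $\exp(O(\sqrt J\log J))$. Here $J=j_1+j_2\ge d$, and for large $d$ this factor is at most $e^{\eta J}$.
\end{proof}

The next inequality is in the spirit of the tree-graph inequalities of percolation theory \cite{AN}. Let $B_N(x)$ be the polynomial counting the blocks with at most $N$ vertices.

\begin{lemma}\label{LeDiff}
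Suppose that $\G$ has treewidth at most $t$, and let $I\subset(0,\infty)$ be compact. There is a constant $L$, independent of $N$, such that on $I$
\[
B_N'''\le L\,e^{LB_N'}\,(1+B_N'')^3 .
\]
\end{lemma}

\begin{proof}
Consider a block $G$ with at most $N$ vertices, three of which are marked. Take an inclusion-minimal chordal supergraph of $G$ with clique number at most $t+1$. In its clique tree choose one node containing each mark, and let $Z$ be the clique at their median. No component of $G-Z$ contains two marks. By the description of the maximal cliques of minimal triangulations \cite{BT}, no component of $G-Z$ is adjacent to all of $Z$, and any two non-adjacent vertices of $Z$ have neighbours in a common component.

Let $Y$ be a component of $G-Z$, let $S\subsetneq Z$ be its neighbourhood, and put $s=|S|\ge2$. Choose $z\in Z\setminus S$. Each vertex of $S$ is adjacent to $z$, or is joined to it through a component other than $Y$. So the component of $G-S$ containing $z$ is adjacent to all of $S$. Contracting it shows that $G$ has a minor $Y^+$ consisting of $Y$, the edges from $Y$ to $S$, and a root $z$ with neighbourhood $S$. The graph $Y^+$ is 2-connected: this uses that $Y$ is connected, that $s\ge2$, and that no vertex of $Y$ separates another one from $S$.

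The rooted block $Y^+$ determines $Y$ and its edges to $S$, up to an ordering of the neighbours of the root. Hence, for given $S$, the generating function of the possible components is at most $s!\,x^{-s}B_N'(x)$. With one marked vertex it is at most $s!\,x^{1-s}B_N''(x)$.

The marked graph $G$ is determined by $G[Z]$ with its marks, a set of unmarked components, and at most three components with one mark each. Since $|Z|\le t+1$, the inequality follows.
\end{proof}

\subsection{Classes excluding a fan}\label{secFan}

Assume that $\G$ excludes the fan on a path with $\ell$ vertices. The pair $(1,1)$ is attained, and every attained pair has $k<\ell$. A large rooted tree without a path on $\ell$ vertices has a vertex with many children, so it has as a rooted minor a large star rooted at its centre. Consequently, if $(k,r)$ is attained for infinitely many $r$, then $(k+1,1)$ is attained. This shows that the type $(k,r)$ of $\G$ is well defined.

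Let $G\in\G$ be a block with root $v$, and colour the neighbours of $v$ red. Given an integer $s$, we say that a connected induced subgraph $Y$ of $G-v$ has \emph{level} $1$ if it has at most $r$ red vertices. It has level $i+1$ if there is a set $Z$ of at most $s$ vertices such that every component of $Y-Z$ has level $i$.

\begin{lemma}\label{LeLevel}
There is $s$, depending only on $\G$, such that $G-v$ always has level $k$.
\end{lemma}

\begin{proof}
A \emph{red model} of a tree $T$ is a minor model of $T$ in $G-v$ with a red vertex in every branch set. Its existence implies $K_1+T\in\G$. As $(k,r+1)$ is not attained, it suffices to prove the following: for all $i,m$ there is $s$ such that every $Y$ without a red model of an $(i,r+1,m)$-tree has level $i$.

For $i=1$ this holds because a connected graph with at least $r+1$ red vertices can be partitioned into $r+1$ connected sets, each containing a red vertex.

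For the step from $i$ to $i+1$, choose $N$ so that every connected graph on $N$ vertices has a path on $\ell$ vertices or a vertex of degree at least $m$. Consider the connected subgraphs of $Y$ that contain a red model of an $(i,r+1,m+1)$-tree. Let $t$ bound the treewidth of $\G$. Then either $N$ of these subgraphs are disjoint, or some set $Z$ of at most $N(t+1)$ vertices meets all of them \cite{RS}. In the latter case we apply the induction hypothesis to the components of $Y-Z$.

In the former case, extend the $N$ subgraphs to a partition of $Y$ into connected parts. Every part has a red vertex, so the quotient graph has no path on $\ell$ vertices. Hence some part $Y_0$ is adjacent to $m$ others. In each of these, enlarge the branch sets of the model until they cover the part. One branch set is then adjacent to $Y_0$. If $i=1$, declare it to be the root. If $i\ge2$ and it is not the root, merge into the root the one among its $m+1$ subtrees that contains this branch set. In both cases we obtain a red model of an $(i,r+1,m)$-tree whose root is adjacent to $Y_0$. Together with $Y_0$, these form a red model of an $(i+1,r+1,m)$-tree, a contradiction.
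\end{proof}

\section{Subcritical classes: asymptotics}\label{secSasy}

We now use these inequalities to estimate $p_d$. The first step reduces Theorem~\ref{Th3} to subcritical classes. The statement needed for this was conjectured by Noy; see \cite{GW}, where its converse is disproved.

\begin{lemma}\label{LeCrit}
An addable class that excludes a planar graph is subcritical.
\end{lemma}

\begin{proof}
Let $R$ now denote the radius of convergence of $B$. It is enough to show that $xB''(x)\to\infty$ as $x\uparrow R$. Otherwise $R<\infty$ and $B''(R)<\infty$. Since $B_N'\le xB_N''$, Lemma~\ref{LeDiff} gives $B_N'''\le f(B_N'')$ on $[R,2R]$, for an increasing function $f$ independent of $N$. Therefore $B_N''(R+\varepsilon)\le B''(R)+1$ for all $N$, where $\varepsilon=\min\{R,1/f(B''(R)+1)\}$. This contradicts the definition of $R$.
\end{proof}

In the rest of the section $\G$ is subcritical and $yB''(y)=1$. We fix $y'>y$ with $B'(y')<\infty$.

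\subsection{Classes containing all fans}

\begin{prop}\label{ProLog}
If $\G$ contains all fans, then $\log p_d\sim d\log q$ for some $0<q<1$.
\end{prop}

\begin{proof}
Write $M(d)=M(d,y)$. Counting fans, and using that the root degree is at most the size, we get
\begin{equation}\label{eqM}
y^d/2\le M(d)\le (y/y')^dB'(y').
\end{equation}
Fix a large $d$. Apply Lemma~\ref{LeSub} repeatedly to $M(md)$, each time splitting $m$ into $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Along each branch of the recursion $m$ drops by a factor at least $3/2$ per step, so the values of $\eta$ add up to at most $8d^{-1/3}$. In particular the second argument stays in $[y,y']$. By H\"older's inequality,
\[
M(md)\le M\bigl(d,ye^{8d^{-1/3}}\bigr)^m\le\bigl(M(d)^{1-\gamma}B'(y')^{\gamma}\bigr)^m,
\qquad \gamma=\frac{8d^{-1/3}}{\log(y'/y)}.
\]
Since $M$ is non-increasing, it follows that
\[
\limsup_{j\to\infty}M(j)^{1/j}\le\bigl(M(d)^{1-\gamma}B'(y')^\gamma\bigr)^{1/d}.
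\]
Now take the lower limit as $d\to\infty$. In view of \eqref{eqM}, we find that $q=\lim M(d)^{1/d}$ exists and lies in $(0,1)$. Finally,
\[
1-e^{-M(d)}\le p_d\le w^{-d}\exp B^\bullet(y,w)\qquad(w\ge1),
\]
and $B^\bullet(y,w)$ is finite for $w<1/q$.
\end{proof}

\subsection{Classes excluding a fan}

\begin{prop}\label{ProFan}
If $\G$ excludes a fan and has type $(k,r)$, then
\[
\log p_d\sim-\frac dr\log_kd .
\]
\end{prop}

\begin{proof}
We begin with the upper bound. Let $W$ be a set of unlabelled vertices containing the root $v$. A \emph{piece} on $W$ is a connected labelled graph $Y$, with its edges to $W$, that occurs as a component of $G-W$ for some block $G\in\G$. By Lemma~\ref{LeComp}, a piece becomes a block of $\G$ once suitable edges inside $W$ are chosen. Hence the generating function of the pieces on $W$ is bounded by $B^{(|W|)}(x)$, which is finite at $y$.

Let $s$ be as in Lemma~\ref{LeLevel} and let $w\ge1$. Consider the generating function at $x=y$ of the pieces on $W$ of level $i$, with $w$ marking red vertices. Let $\Phi_i(w)$ be its maximum over $|W|\le1+(k-i)s$. A piece of level $i+1$ consists of a set $Z$ of at most $s$ vertices, with its edges inside $Z$ and to $W$, and a set of pieces of level $i$ on $W\cup Z$. Thus
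\[
\Phi_1(w)\le Lw^r,\qquad \Phi_{i+1}(w)\le Lw^s\exp\Phi_i(w).
\]
By induction and Lemma~\ref{LeLevel}, $B^\bullet(y,w)\le\Phi_k(w)\le\exp_{k-1}(Lw^r)$. Choosing $w$ so that $Lw^r=\log_{k-1}d$, we obtain
\[
p_d\le w^{-d}\exp_k(Lw^r)=\exp\Bigl(-\frac dr\log_kd+O(d)\Bigr).
\]

For the lower bound put $m_i=\lceil\log_{i-1}d\,\rceil$ for $2\le i\le k$, and $m_1=\lceil d/(rm_2\cdots m_k)\rceil$. Take a $(k,r,m)$-tree $T$ with $K_1+T\in\G$ and $m$ large. Prune it so that its successive branching numbers, from the root down, are $m_2,\dots,m_k$. Let $F$ consist of $m_1$ copies of the pruned tree. Then $K_1+F\in\G$, and $F$ contains $m_1\cdots m_k\sim d/r$ bottom trees with $r$ vertices each. Its order $d'$ satisfies $d\le d'=O(d)$.

The probability that the blocks of $\Pi_1$, glued at their roots, form $K_1+F$ gives
\[
p_d\ge e^{-B'(y)}\,y^{d'}/|\mathrm{Aut}\,F| .
\]
The choice of roots and the symmetries inside the bottom trees account for a factor $e^{O(d)}$ in $|\mathrm{Aut}\,F|$. Therefore
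\[
\log|\mathrm{Aut}\,F|\le\sum_{i=1}^k m_1\cdots m_i\log m_i+O(d).
\]
For $i<k$ we have $\log m_i=O(m_{i+1})$, so the $i$-th term is $O(d)$. The last term is asymptotic to $(d/r)\log_kd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
By Lemma~\ref{LeCrit} the class is subcritical. Proposition~\ref{ProLog} verifies the hypothesis of Theorem~\ref{ThM} with $\varphi(n)=\log n/\log(1/q)$. Proposition~\ref{ProFan} verifies it with $\varphi(n)=r\log n/\log_{k+1}n$.
\end{proof}

\begin{rem}
We have $K_1+T\in\Ex(C_\ell)$ if and only if $T$ has no path on $\ell-1$ vertices. For $k,m\ge2$, a longest path has $2k-1$ vertices in a $(k,1,m)$-tree and $2k+1$ in a $(k,2,m)$-tree. Hence $\Ex(C_\ell)$ has type $(\lceil\ell/2\rceil-1,1)$ for $\ell\ge5$, which gives the formula in the Introduction.
\end{rem}

\begin{rem}
Our results leave two natural cases of the bound $\Delta_n=O(\log n)$ undecided: classes $\Ex(H)$ with a single non-planar 2-connected $H$, and addable classes that contain all planar graphs but exclude some apex graph. We expect the bound to hold in the second case. Every addable class containing all apex graphs contains $\A$, which would then be the unique minimal counterexample.
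\end{rem}

\section*{Appendix A}

\begin{proof}[Proof of Theorem~\ref{ThM}]
Consider first connected graphs. The variable $\xi_1$ has mean 1 and finite moments of all orders, and it takes the values 0 and 1 with positive probability. By the local limit theorem,
\[
\P\{S_n=n-1\}=\Theta(n^{-1/2}),\qquad \max_j\P\{S_{n-1}=j\}=O(n^{-1/2}).
\]
The $\delta_i$ are distributed as $\delta$, and vertex $i$ has degree at least $\delta_i$. Hence
\[
\P\{\Delta_n<d\}\le\frac{(1-p_d)^n}{\P\{S_n=n-1\}}=O\bigl(\sqrt n\,e^{-np_d}\bigr).
\]
For $d=\lceil(1-\varepsilon)\varphi(n)\rceil$ we have $np_d=n^{\varepsilon+o(1)}$, so this tends to 0.

By the cycle lemma, given $\Pi_1$ and the event $S_n=n-1$, vertex 1 is the root with probability $\xi_1/(n-1)$. In that case its degree is $\delta_1\le\xi_1$. Since the root is a uniform vertex,
\[
\E(\Delta_n-d)^+\le
\frac{n^2}{n-1}\,\frac{\E\bigl[\xi_1^2\,\mathbf 1_{\{\delta_1\ge d,\ S_n=n-1\}}\bigr]}{\P\{S_n=n-1\}}
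=O(n)\,\E\bigl[\xi_1^2\,\mathbf 1_{\{\delta_1\ge d\}}\bigr].
\]
By H\"older's inequality this is $O(np_d^{1-\gamma})$ for every fixed $\gamma>0$. It tends to 0 for $d=\lceil(1+\varepsilon)\varphi(n)\rceil$ and $\gamma$ small. Thus $\Delta_n/\varphi(n)\to1$ in $L^1$ for connected graphs.

In an arbitrary graph, the maximum degree exceeds that of the largest component by at most the number of remaining vertices. This number has bounded expectation, so the assumptions on $\varphi$ give the same convergence for all graphs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LeJump}]
We use two classical facts. First, a compound Poisson variable whose intensity satisfies $\mu_j\sim cj^{-5/2}$ has $\P\{\xi_1=j\}\sim\mu_j$ \cite{CNW}. Second, for independent copies of such a variable, with mean $\nu$, we have $\P\{S_n=j\}\sim n\,\P\{\xi_1=\lfloor j-\nu n\rfloor\}$ uniformly for $j\ge(\nu+\varepsilon)n$ \cite{DDS}. Therefore
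\[
\P\{S_n=n-1\}\sim cn\,((1-\nu)n)^{-5/2}.
\]
Let $\mathcal E$ be the event that $|S_n-\nu n|\le n^{3/4}$ and that all blocks have size at most $n^{3/4}$. Its unconditioned probability tends to 1. When a block of size $n-1-S_n$ is added to a configuration in $\mathcal E$, it becomes the unique largest block. By Mecke's formula for Poisson processes, the configurations obtained in this way from a given one have, in total, $n\mu_{n-1-S_n}$ times its probability. Among them the added block and its index are uniform. Uniformly on $\mathcal E$ we have $n\mu_{n-1-S_n}\sim\P\{S_n=n-1\}$, and the lemma follows.
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Lemma~\ref{LeSing}]
Let the variables $\mathbf w$ of the family be real and close to 1, and set
\[
U=(1+w_0)\,\frac{\partial A}{\partial w_0}=h\psi\;Q'(h\psi).
\]
This series has non-negative coefficients, and $\psi(U)=h\psi$. The function $h\psi$ increases on $[0,R_0]$ and takes the value $\rho$ at a point $R(\mathbf w)<R_0$. By \eqref{eqA}, both $A$ and $U$ are analytic along $[0,R(\mathbf w))$. Pringsheim's theorem and monotone convergence show that they converge at $R(\mathbf w)$, where $A\le Q(\rho)$ and $U=R_0$.

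\emph{Coefficients.} Let $\mathbf w=\mathbf 1$. Then $U=2x+2x^2+\cdots$, so $|U(x)|<R_0$ when $|x|=R$ and $x\ne R$. At such a point $\psi'(U)=e^{-P'(U)}(1-UP''(U))$ is non-zero by \eqref{eqnum}. The equation $\psi(U)=h\psi$ therefore continues $U$ analytically across it. The same holds for $A=\Gamma(U)-\Gamma(x)$, since
\[
\Gamma(u)=Q(\psi(u))=u-uP'(u)+P(u)
\]
is analytic for $|u|<R_0$. At $x=R$ the function $h\psi$ is analytic with positive derivative. By \eqref{eqQ}, $A$ is thus analytic in a $\Delta$-domain at $R$. Near $R$ it is the sum of an analytic function, a negative multiple of $(1-x/R)^{5/2}$, and $O((1-x/R)^3)$. The transfer theorem \cite{FO} gives the estimate for $a_j$.

\emph{The second moment.} Put $D=x\,d/dx$ and
\[
\sigma_0(x)=D\log\psi=1-xP''(x),\qquad \sigma(x)=D\log(h\psi)=\sigma_0(x)+5\lambda x^5 .
\]
For $0<x<R$ we have $DA=U\sigma-x\sigma_0$ and $DU=U\sigma/\sigma_0(U)$. Hence
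\[
D^2A=\frac{U\sigma^2}{\sigma_0(U)}+(U-x)D\sigma_0+\bigl(25\lambda x^5U-x\sigma_0\bigr).
\]
Here $x\le U<0.04$ and $D\sigma_0\le0$, and $\sigma_0>0.95$ on $[0,R_0]$. So the last two terms are not positive. Also $0<\sigma\le1$, because $xP''(x)\ge x$. Thus $D^2A\le0.04/0.95<1/20$, and we let $x\uparrow R$.

\emph{Concentration.} Let $w_i=e^{s}$, and let the other variables of the family equal 1. Differentiating the equation $h\psi=\rho$ gives $\log(R/R(\mathbf w))=\alpha_is+O(s^2)$. Therefore, for small real $s$,
\[
\E e^{sN_i}\le \frac{Q(\rho)\,R(\mathbf w)^{-j}}{a_j}=O(j^{7/2})\exp\bigl((\alpha_is+O(s^2))j\bigr).
\]
Markov's inequality, with $s$ small of either sign, shows that $\P\{|N_i-\alpha_ij|>\varepsilon j\}$ decays exponentially for every $\varepsilon>0$.
\end{proof}

\end{document}
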